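\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\lieb}{\mathfrak{b}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liek}{\mathfrak{k}}
\newcommand{\liel}{\mathfrak{l}}
\newcommand{\lieq}{\mathfrak{q}}
\newcommand{\lies}{\mathfrak{s}}
\newcommand{\lieu}{\mathfrak{u}}
\newcommand{\liegl}{\mathfrak{gl}}
\newcommand{\liesl}{\mathfrak{sl}}
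\newcommand{\dd}{\mathfrak{d}}
\newcommand{\uH}{\underline{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Dist}{Dist}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Integral structures on cusp forms at all primes]{Integral structures on automorphic cusp forms\\ at all primes and over all number fields}
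\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Januszewski constructed canonical $\ZZ[1/2d_F]$-structures on spaces of cohomological cusp forms for $\GL(n)$ over a totally real or CM field $F$. We construct such structures over $\ZZ$. At every finite level they are free and stable under divided powers, and their relative Lie algebra cohomology in bottom degree is isomorphic to the Betti lattice in cuspidal cohomology. For an arbitrary number field $F$ we determine exactly the number fields over which these spaces can be defined, and in each case we obtain a structure over the full ring of integers. The main tool is a construction, by local cohomology, of lattices in the cohomological unitary Harish-Chandra modules of any reductive group.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section*{Introduction}

Let $F$ be a number field of discriminant $d_F$, put $G=\Res_{F/\QQ}\GL_n$, and let $W$ be an irreducible representation of $G$ over $\QQ$. The cuspidal cohomology of the locally symmetric space of level $K_f$ is computed by a space $\cA$ of $K_\infty$-finite cusp forms:
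\[
H^\bullet(\lieg,\lies,K_\infty;\cA\otimes W_\CC)\;\cong\;H^\bullet_{\rm cusp}(X_G(K_f);\widetilde W_\CC).
\]
Here $\lies$ is the Lie algebra of the maximal split central torus. A lattice in $W$ determines a lattice on the right, the Betti lattice. One would like it to come from a lattice in $\cA$ that is stable under differentiation, under a model of $K_\infty$, and under Hecke operators. Such a lattice links the different cohomological degrees and leads to periods that are well defined up to units. The difficulty lies at infinity: $\cA$ is infinite-dimensional, and repeated differentiation might create unbounded denominators within a single $K_\infty$-type.

Rational structures on the archimedean components were studied by Harris \cite{harris}, Harder \cite{harder}, Januszewski \cite{jan18} and Hayashi \cite{hayashipatterns}. Harder also introduced Harish-Chandra modules over $\ZZ$ and their cohomology, and used parabolic induction to obtain models for $\GL_n/\QQ$ with $2$ inverted. Hayashi \cite{hayashibc} studied cohomological induction over rings, a construction that does not by itself give projective modules. Projective models over rings containing $1/2$ were obtained by Hayashi and Januszewski \cite{hj} from twisted $\mathcal D$-modules. With these, Januszewski \cite[Theorems 5.1.12 and 5.1.26]{jan24} constructed a canonical $\ZZ[1/2d_F]$-structure on $\cA$ when $F$ is totally real or CM. This is the result we improve. The primes dividing $2d_F$ are excluded there because the construction needs smooth models of $K_\infty$ and of its closed orbits on the flag variety. The hypothesis on $F$ ensures that $K_\infty$ comes from a $\QQ$-subgroup of $G$.

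Our integral structure has a direct description. Take the harmonic cuspidal differential forms of bottom degree whose classes lie in the Betti lattice. Evaluate them on integral elements of $\lieg$ and on integral linear forms on $W$. Then apply to the resulting cusp forms all integral differential operators, divided powers included. Theorem \ref{thm:main} asserts that these functions span a lattice in $\cA$ whose relative Lie algebra cohomology in bottom degree is exactly the Betti lattice. For $F$ totally real or CM this gives a canonical free $\ZZ$-structure (Corollary \ref{cor:Z}). No prime is inverted and the level is arbitrary. The comparison map in cohomology, which is a surjection in \cite{jan24}, is shown to be an isomorphism.

The bound on denominators comes from Theorem \ref{thm:localcohomology}. A cohomologically induced module is the local cohomology of a line bundle along a closed orbit in a flag variety. We take local cohomology along the closure of that orbit over the integers. This closure may have singular and non-reduced fibers. The proof uses only their codimension, and a depth argument then gives both torsion-freeness and finiteness. The use of local cohomology to construct integral representations goes back to Kempf \cite{kempf}. The deduction of projectivity from a coherent filtration follows Hayashi's treatment of smooth orbits, as described in the introduction of \cite{hj}.

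It is natural to ask whether $\cA$ has a $\ZZ$-structure for every number field $F$. The answer is no, and Theorem \ref{thm:fields} gives the exact condition. For $n\ge2$ and $\cA\neq0$, a $\QQ$-structure stable under $\liegl_n(F)$ and the Hecke operators exists only if $F$ is totally real or CM. If other rational forms of the Lie algebra are allowed, then a structure over a number field $k$ exists precisely when the weight satisfies an explicit counting condition on the real places of $F$. Whenever it does, Theorem \ref{thm:main} provides a structure over the ring of integers of $k$. We thus obtain $\ZZ$-structures for all totally imaginary fields and all fields of prime degree, whereas for $\QQ(\sqrt[4]{2})$ even a $\QQ$-structure can fail to exist. For every $F$, each regular algebraic cuspidal representation $\pi$ acquires a model over the integers of its field of rationality, and canonical periods at all finite places (Theorem \ref{thm:periods}).

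The archimedean construction applies to all reductive groups. Theorem \ref{thm:general} shows that in this generality, too, a compatible integral structure exists as soon as a compatible rational one does. The latter can fail for $\SL_2$, for reasons of transcendence.

One question is not settled here. As in \cite{jan24}, projectivity is proved at finite level only. At infinite level it depends on the divisibility of Betti classes in the congruence tower (Remark \ref{rmk:infinite}).

\subsection*{Outline of the paper}

Section \ref{sec:lattices} constructs lattices in local cohomology and in $(\lieg,K)$-modules. Section \ref{sec:gln} introduces the rational forms of the archimedean pair that we need for $\GL_n$, and collects the facts on cusp forms. Section \ref{sec:main} contains the main theorem and the definition of periods. Section \ref{sec:fields} determines the possible base fields, and Section \ref{sec:general} treats general reductive groups.

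\section*{Notation}

Number fields other than $F$ are subfields of $\CC$. For such a field $k$ we write $\OO_k$ for its ring of integers and $\Gamma_k=\Aut(\CC/k)$. The base change of an object $X$ over $E$ along $\sigma\colon E\to\CC$ is $X_\sigma$. For a subring $R\subseteq\CC$, an \emph{$R$-structure} on a complex vector space $X$ is an $R$-submodule $L$ such that $\CC\otimes_RL\to X$ is bijective. The identity component of an algebraic group $K$ is $K^\circ$. Automorphic representations are always replaced by their $K_\infty$-finite vectors.

\section{Lattices in $(\lieg,K)$-modules}\label{sec:lattices}

In this section $G$ is a connected reductive group over a number field $k$, with Lie algebra $\lieg$.

\subsection{Lattices and distribution algebras}\label{sec:dist}

\begin{definition}[Lattice]
Let $A$ be a $k$-vector space of at most countable dimension. An $\OO_k$-submodule $L\subseteq A$ is a \emph{lattice} if it spans $A$ and meets every finite-dimensional subspace in a finitely generated module.
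\end{definition}

\begin{lemma}\label{lem:lattice}
Lattices are projective. The property of being a lattice is preserved by finite direct sums, intersection with a subspace, passage to a spanning submodule, tensor product with a finitely generated projective module, and restriction of scalars to a subfield of $k$.
\end{lemma}

\begin{proof}
Exhaust $A$ by finite-dimensional subspaces $0=A_0\subseteq A_1\subseteq\cdots$. The quotients $(L\cap A_{m+1})/(L\cap A_m)$ are finitely generated and torsion-free, hence projective. So $L$ is isomorphic to their direct sum. The other statements follow from the definition.
\end{proof}

A \emph{model} of $G$ is a flat affine group scheme $\cG$ of finite type over $\OO_k$ with generic fiber $G$. Regard $U(\lieg)$ as the algebra of linear forms on $k[G]$ that vanish on a power of the augmentation ideal $I$, and put
\[
\Dist(\cG)=\{u\in U(\lieg)\mid u(\OO_k[\cG])\subseteq\OO_k\},\qquad \lieg_\OO=\lieg\cap\Dist(\cG).
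\]
This is the distribution algebra \cite[I.7]{jantzen}. It is the union of the duals of the images of $\OO_k[\cG]$ in $k[G]/I^m$. Hence it spans $U(\lieg)$ and is stable under the adjoint action of $\cG$. For $\GL_n/\ZZ$ it is Kostant's form, generated by the divided powers $e_{ij}^m/m!$ for $i\ne j$ and the binomials $\binom{e_{ii}}{m}$.

If $\cL$ is an equivariant line bundle on a flat $\cG$-scheme, then $\Dist(\cG)$ acts on the sheaf $\cL$: pull a local section back along the action of an infinitesimal neighborhood of the identity, and apply the distribution. By functoriality $\Dist(\cG)$ acts on the cohomology of $\cL$ with supports in any closed subset.

For a closed subgroup $K\subseteq G$ we write $\cK$ for its schematic closure in $\cG$. It is flat, but need not be smooth. An $\OO_k$-submodule $L$ of a representation of $K$ is \emph{$\cK$-stable} if the coaction maps $L$ into $L\otimes\OO_k[\cK]$. Every finitely generated submodule lies in a finitely generated $\cK$-stable one \cite[\S1.5]{serre}. In particular, finite-dimensional representations of $G$ contain $\cG$-stable lattices.

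Throughout, $\cU$ denotes $\Dist(\cG)$. All statements and proofs remain valid if $\cU$ is instead the $\OO_k$-subalgebra $U(\lieg_\OO)$ generated by $\lieg_\OO$.

\subsection{Lattices in local cohomology}

We use the following consequences of the depth criterion \cite[\S\S1--3]{hartshorne}. Let $Z$ be a regular noetherian scheme, $T$ a closed subset of codimension at least $c$, and $\mathcal E$ a vector bundle. Then the local cohomology sheaves $\uH^j_T(\mathcal E)$ vanish for $j<c$. Therefore $H^j_T(Z,\mathcal E)=0$ for $j<c$, and
\begin{equation}\label{eq:depth}
H^c_T(Z,\mathcal E)=\Gamma(Z,\uH^c_T(\mathcal E)),\qquad
\underline{\Hom}(\mathcal N,\uH^c_T(\mathcal E))=\underline{\Ext}^c(\mathcal N,\mathcal E)
\end{equation}
for every coherent sheaf $\mathcal N$ supported on $T$.

\begin{theorem}[Lattices in local cohomology]\label{thm:localcohomology}
Let $X$ be a smooth, projective, geometrically connected $G$-variety over $k$ that has an ample equivariant line bundle. Let $Y\subseteq X$ be a closed subvariety of pure codimension $c$, and let $\cL$ be an equivariant line bundle. Then for every model $\cG$, the $\lieg$-module $H^c_Y(X,\cL)$ contains a $\Dist(\cG)$-stable lattice.
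\end{theorem}

\begin{proof}
Suppose first that $X$ extends to a smooth projective $\cG$-scheme $\cX$ over $\OO_k$, and that $\cL$ extends equivariantly. Let $\cY$ be the schematic closure of $Y$, with ideal sheaf $\mathcal I$. It is flat and projective, so all its fibers have dimension $\dim Y$. Put
\[
\cF=\uH^c_{\cY}(\cL),\qquad L=\Gamma(\cX,\cF)=H^c_{\cY}(\cX,\cL).
\]
Then $\Dist(\cG)$ acts on $L$, and $k\otimes L=H^c_Y(X,\cL)$ by flat base change.

Localize the base at a prime $\mathfrak p$ with uniformizer $\varpi$. Multiplication by $\varpi$ on $\cL$ gives an exact sequence
\[
\uH^{c-1}_{\cY_{\mathfrak p}}(\cL|_{\cX_{\mathfrak p}})\longrightarrow\cF\xrightarrow{\ \varpi\ }\cF .
\]
The fiber $\cY_{\mathfrak p}$ has codimension at least $c$ in the smooth fiber $\cX_{\mathfrak p}$, so the first term vanishes. Thus $\cF$ has no $\OO_k$-torsion.

Let $L_m\subseteq L$ consist of the sections killed by $\mathcal I^m$. By \eqref{eq:depth},
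\[
L_m=\Gamma\bigl(\cX,\underline{\Ext}^c(\OO_{\cX}/\mathcal I^m,\cL)\bigr),
\]
which is finitely generated because $\cX$ is proper. We have $L=\bigcup_mL_m$, and $L\cap kL_m=L_m$ because $\cF$ is torsion-free. Every finite-dimensional subspace of $k\otimes L$ lies in some $kL_m$. Hence $L$ is a lattice.

In general, write $\cL\otimes\omega_X^{-1}=\cL_1\otimes\cL_2^{-1}$ with $\cL_1,\cL_2$ equivariant and very ample. These bundles give an equivariant closed immersion of $X$ into a product $P$ of two projective spaces, say of codimension $e$. A choice of $\cG$-stable lattices in the $\Gamma(X,\cL_i)$ shows that the first part of the proof applies to $P$ and to $\cM=\omega_P\otimes\OO(1,-1)$. So $H^{c+e}_Y(P,\cM)$ contains a stable lattice.

As $X$ is smooth, $\uH^j_X(\cM)=0$ for $j\ne e$. The annihilators of the powers of the ideal of $X$ form an exhaustive filtration of $\uH^e_X(\cM)$, with graded pieces
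\[
\Sym^mN\otimes\det N\otimes\cM|_X\qquad(m\ge0),
\]
where $N$ is the normal bundle. By adjunction the piece with $m=0$ is $\omega_X\otimes\cL_1\otimes\cL_2^{-1}=\cL$. The resulting inclusion $\cL\to\uH^e_X(\cM)$ is $G$-equivariant, hence $\lieg$-linear. Its cokernel is an increasing union of iterated extensions of vector bundles on $X$, so $H^{c-1}_Y$ of the cokernel vanishes. We obtain a $\lieg$-linear injection
\[
H^c_Y(X,\cL)\hookrightarrow H^c_Y(P,\uH^e_X(\cM))=H^{c+e}_Y(P,\cM).
\]
The preimage of a stable lattice is a stable lattice.
\end{proof}

\begin{example}
Take $\cG=\GL_2/\ZZ$, $\cX=\PP^1$, $\cY=\{x^2+y^2=0\}$ and $\cL=\OO(m)$ with $m\ge0$. Then $L$ is the part of degree $m$ in $\ZZ[x,y,(x^2+y^2)^{-1}]/\ZZ[x,y]$. It is a free $\ZZ$-form of the discrete series of weight $m+2$, although the two points of $\cY$ collide modulo $2$.
\end{example}

\subsection{Standard modules}\label{sec:standard}

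Assume now that $G_\CC$ is the complexification of a real reductive group with Cartan involution $\theta$, and that $\theta$ is defined over $k$. We do not require $k$ to be real. Put $K=G^\theta$, and fix a central subalgebra $\lies\subseteq\lieg$ on which $\theta=-1$. For a $(\lieg,K)$-module $X$ killed by $\lies$, the cohomology $H^\bullet(\lieg,\lies,K;X)$ is that of the usual complex
\[
C^q(X)=\Hom_K\Bigl(\textstyle\bigwedge^q\lieg/(\liek+\lies),X\Bigr).
\]
Let $L\subseteq X$ be a submodule stable under $\lieg_\OO$ and $\cK$. The cochains that map $\lieg_\OO^q$ into $L$ form a subcomplex $C^\bullet(L)$, whose cohomology we denote by $H^\bullet(\lieg,\lies,\cK;L)$. Since $\cK$ is flat, $C^q(L)=\Hom_\cK(\bigwedge^q\mathfrak p_\OO,L)$, where $\mathfrak p_\OO$ is the image of $\lieg_\OO$ in $\lieg/(\liek+\lies)$. This is the integral complex used in \cite{harder,jan24}.

Let $V$ be an irreducible representation of $G_\CC$. Consider the $\theta$-stable parabolic subalgebras $\lieq=\liel+\lieu$ of $\lieg_\CC$ for which $\lambda=(V^\vee)^{\lieu}$ is one-dimensional and unitary on $\liel\cap[\lieg_\CC,\lieg_\CC]$. Put $c=\dim\lieu/(\lieu\cap\liek_\CC)$. We need the following properties of the cohomologically induced $(\lieg_\CC,K^\circ_\CC)$-modules $A_\lieq(\lambda)$.

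\begin{theorem}[Vogan--Zuckerman; Hecht--Mili\v ci\'c--Schmid--Wolf; Oshima]\label{thm:vz}
\leavevmode
\begin{itemize}
\item[(a)] The modules $A_\lieq(\lambda)$ are exactly the irreducible $(\lieg_\CC,K_\CC^\circ)$-modules that are unitarizable on the derived algebra and have non-zero cohomology with coefficients in $V$. They have the infinitesimal character of $V^\vee$.
\item[(b)] The space $H^q(\lieg,\lies,K^\circ;A_\lieq(\lambda)\otimes V)$ is isomorphic to the space of $(\liel\cap\liek_\CC)$-invariants in $\bigwedge^{q-c}(\liel/(\liel\cap\liek_\CC+\lies_\CC))^\vee$.
\item[(c)] Let $X$ be the variety of conjugates of the parabolic opposite to $\lieq$, and let $Y$ be the closed $K_\CC^\circ$-orbit of its base point. Let $\cL$ be the equivariant line bundle with fiber $\lambda$ at that point, so that $\Gamma(X,\cL)=V^\vee$. Then $Y$ has codimension $c$, and $A_\lieq(\lambda)\cong H^c_Y(X,\cL)$.
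\end{itemize}
\end{theorem}

For (a) and (b) see \cite[Theorems 5.3, 5.5 and 5.6]{vz}, and \cite[Chapter IX]{kv} for unitarizability. Part (c) is \cite[Theorem 4.3]{hmsw} for Borel subalgebras and \cite[\S4]{oshima} in general. These references use the $\mathcal D$-module direct image of $\OO_Y$, which equals $\uH^c_Y(\OO_X)$ by \cite[Proposition 1.7.1]{htt}.

\begin{definition}[Standard module]
Let $k\subseteq E\subseteq\CC$. A $(\lieg,K)$-module $A$ over $E$ is \emph{standard} if $A_\CC$ is irreducible and its restriction to $(\lieg_\CC,K_\CC^\circ)$ is a finite direct sum of modules $A_\lieq(\lambda)$ as above.
\end{definition}

\begin{theorem}[Integral models of standard modules]\label{thm:standard}
Let $A$ be a standard module over a finite extension $E/k$, and let $L_0\ne0$ be a finitely generated $\cK$-stable $\OO_E$-submodule of $A$. Then $\cU L_0$ is an $\OO_E$-lattice in $A$, stable under $\cU$ and $\cK$.
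\end{theorem}

\begin{proof}
The data $(X,Y,\cL)$ of Theorem \ref{thm:vz}(c) are defined over $\overline\QQ$, since $K^\circ$ has only finitely many orbits on $X$. So there are a finite extension $E'/E$ and a finite direct sum $D$ of local cohomology modules over $E'$ with $A_\CC\cong D_\CC$ as $\lieg$-modules. The module $A$ is finitely generated over $U(\lieg_E)$. Its image therefore lies in $z_1D\oplus\dots\oplus z_mD$ for some $z_i\in\CC$ that are linearly independent over $E'$. Thus $A$ embeds into $D^m$. By Theorem \ref{thm:localcohomology} over $E'$ and Lemma \ref{lem:lattice}, $A$ contains a $\Dist(\cG)$-stable $\OO_E$-lattice $L$.

After scaling $L$ we may assume $L_0\subseteq L$, and then $\cU L_0\subseteq L$. The module $\cU L_0$ is $\cK$-stable, being the image of $\cU\otimes L_0$ under an equivariant map. It spans a non-zero $(\lieg,K)$-submodule of $A$, hence all of $A$. Lemma \ref{lem:lattice} shows that it is a lattice.
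\end{proof}

\subsection{The lattice generated by a cochain}

Let $A$ be a standard module over a finite extension $E/k$. Let $V$ be a representation of $G_E$ with a $\cG$-stable $\OO_E$-lattice $\Lambda$, and let $0\ne\omega\in C^t(A\otimes_EV)$. For a linear form $\psi$ on $V$ write $\langle-,\psi\rangle\colon A\otimes V\to A$ for contraction with $\psi$. Put
\[
A(\omega)=\sum\cU\cdot\langle\omega(\xi),\psi\rangle\qquad\bigl(\xi\in\lieg_\OO^t,\ \psi\in\Hom_{\OO_E}(\Lambda,\OO_E)\bigr).
\]

\begin{proposition}\label{prop:cochain}
\leavevmode
\begin{itemize}
\item[(a)] $A(\omega)$ is an $\OO_E$-lattice in $A$, stable under $\cU$ and $\cK$.
\item[(b)] Let $M$ be an $\OO_E$-submodule of an $E$-vector space $H$, and let $\mathfrak a$ be a fractional ideal of $E$. An element $h\in H$ lies in $M$ if and only if
\[
\langle\omega(\xi),\psi\rangle\otimes h\in\mathfrak aA(\omega)\otimes_{\OO_E}M
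\]
for all $\xi\in\lieg_\OO^t$ and all $\psi\in\Hom_{\OO_E}(\Lambda,\mathfrak a)$.
\end{itemize}
\end{proposition}

\begin{proof}
The elements $\langle\omega(\xi),\psi\rangle$ span a non-zero finitely generated $\OO_E$-module, which is $\cK$-stable because $\omega$ is $K$-equivariant. So (a) follows from Theorem \ref{thm:standard}.

The condition in (b) is clearly necessary. Suppose that it holds, and put $P=\mathfrak aA(\omega)$. Applying $\cU$ gives $P\otimes h\subseteq P\otimes M$, that is,
\[
P\otimes_{\OO_E}\bigl((M+\OO_Eh)/M\bigr)=0.
\]
By (a), $P$ is a non-zero projective module over a Dedekind domain. It is therefore faithfully flat, and $h\in M$.
\end{proof}

\section{Cohomological automorphic representations of $\GL_n$}\label{sec:gln}

In Sections \ref{sec:gln}--\ref{sec:fields}, $F$ is an arbitrary number field with $r_1$ real and $r_2$ complex places, and $G=\Res_{F/\QQ}\GL_n$. Put $\Sigma=\Hom(F,\CC)$, so that $\CC\otimes F=\CC^\Sigma$ and $G_\CC=\GL_n^\Sigma$. Let $K_\infty$ be the standard product of orthogonal and unitary groups. Its complexification $K_\CC$ is the fixed group of
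\[
\theta\colon(g_\tau)_\tau\longmapsto({}^tg_{\bar\tau}^{-1})_\tau .
\]
Let $S\cong\GL_1$ be the maximal split central torus of $G$, and $\lies$ its Lie algebra.

\subsection{Weights and frames}\label{sec:frames}

A \emph{weight} is a family $\mu=(\mu_\tau)_{\tau\in\Sigma}$ of dominant elements of $\ZZ^n$. We write $V_\mu$ for the irreducible representation of $G_\CC$ of highest weight $\mu$. The group $\Aut(\CC)$ acts on weights by $({}^\rho\mu)_\tau=\mu_{\rho^{-1}\tau}$. Following Raghuram \cite{raghuram}, we call $\mu$ \emph{strongly pure} if there is an integer $w$ such that
\begin{equation}\label{eq:pure}
\mu_{\rho\tau,i}+\mu_{\rho\bar\tau,n+1-i}=w\qquad(\rho\in\Aut(\CC),\ \tau\in\Sigma,\ 1\le i\le n).
\end{equation}
If some cuspidal representation has the infinitesimal character of $V_\mu^\vee$, then $\mu$ is strongly pure \cite[Th\'eor\`eme 3.13 and Lemme 4.9]{clozel}.

We fix a strongly pure weight $\mu$ and a number field $k$. Let $E=k(\mu)$ be the fixed field of the stabilizer of $\mu$ in $\Gamma_k$. The letter $\sigma$ runs over the $k$-embeddings $E\to\CC$, which index the distinct conjugates ${}^\sigma\mu$.

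\begin{definition}[Frames]
A \emph{$k$-frame} is a $k$-subalgebra $B\subseteq\CC^\Sigma$ that is a $k$-structure on $\CC^\Sigma$ and is stable under $(x_\tau)_\tau\mapsto(x_{\bar\tau})_\tau$. The coordinate projections identify $\Sigma$ with $\Hom_k(B,\CC)$, which gives an action $(\rho,\tau)\mapsto\rho*\tau$ of $\Gamma_k$ on $\Sigma$. The frame is \emph{adapted} to $\mu$ if
\[
\mu_{\rho*\tau}=\mu_{\rho\tau}\qquad(\rho\in\Gamma_k,\ \tau\in\Sigma).
\]
\end{definition}

By Galois descent, $k$-frames correspond to the actions of $\Gamma_k$ on $\Sigma$ that factor through a finite Galois group and commute with $\tau\mapsto\bar\tau$. The frame of such an action is $\{x\mid x_{\rho*\tau}=\rho(x_\tau)\text{ for all }\rho,\tau\}$.

\begin{example}\label{ex:frames}
The algebra $k\otimes F$ is a frame if and only if the usual action of $\Gamma_k$ on $\Sigma$ commutes with $\tau\mapsto\bar\tau$. It is then adapted to every weight. For $k=\QQ$ this happens exactly when $F$ is totally real or CM. For any $F$, the \emph{split frame} $k^\Sigma$ is adapted to $\mu$ as soon as $k\supseteq\QQ(\mu)$.
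\end{example}

Let $B$ be an adapted frame, with maximal order $\OO_B$. We apply Section \ref{sec:lattices} to the $k$-form $G^B=\Res_{B/k}\GL_n$ of $G_\CC$, on which $\theta$ is defined over $k$. Thus
\[
\cG=\Res_{\OO_B/\OO_k}\GL_n,\qquad \lieg=\liegl_n(B),\qquad \lieg_\OO=\liegl_n(\OO_B),\qquad K=(G^B)^\theta .
\]
The groups $G_k$ and $G^B$ are quasi-split. Since $B$ is adapted, they have the same Galois action on the conjugates of $\mu$. A highest weight vector $v\in V_\mu$ therefore generates an $E$-form $V$ for $G$ and an $E$-form $V^B$ for $G^B$. For each $\sigma$, both $V_\sigma$ and $V^B_\sigma$ are irreducible of highest weight ${}^\sigma\mu$, and we identify them by matching the images of $v$. We put
\[
W_\CC=\bigoplus_\sigma V_\sigma=\CC\otimes_kV=\CC\otimes_kV^B .
\]
If $B=k\otimes F$, then $V^B=V$.

\subsection{The archimedean component}

Put
\[
t_0=r_1\lfloor n^2/4\rfloor+r_2\,n(n-1)/2,\qquad \ell=r_1\lceil n/2\rceil+r_2n-1.
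\]
Let $X$ be the flag variety of $G_\CC$, and $Y=X^\theta$. The variety $Y$ is a product over the archimedean places. At a real place the factor is the variety of self-dual flags in a quadratic space. It is a single orbit of the orthogonal group, with one component for $n$ odd and two for $n$ even. At a complex place the factor is the graph of an automorphism of the flag variety of $\GL_n$. A dimension count shows that $Y$ has pure codimension $t_0$.

For a strongly pure weight $\nu$ let $\cL_\nu$ be the equivariant line bundle on $X$ with $\Gamma(X,\cL_\nu)=V_\nu^\vee$. We consider the $(\lieg_\CC,K_\CC)$-module
\[
A_\nu=H^{t_0}_Y(X,\cL_\nu).
\]
Parts (a) and (b) of the next proposition are well known. Part (c) is needed at the primes that ramify in $E/k$.

\begin{proposition}\label{prop:arch}
Let $\varepsilon$ range over the characters of $\pi_0(K_\infty)$.
\begin{itemize}
\item[(a)] The module $A_\nu$ is standard and essentially tempered. Every cuspidal $\pi$ with the infinitesimal character of $V_\nu^\vee$ satisfies $\pi_\infty\cong A_\nu\otimes\varepsilon$ for some $\varepsilon$. For $n$ even, $A_\nu\otimes\varepsilon\cong A_\nu$. For $n$ odd and $\varepsilon\ne1$, $C^\bullet(A_\nu\otimes\varepsilon\otimes V_\nu)=0$.
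\item[(b)] The complex $C^\bullet(A_\nu\otimes V_\nu)$ has zero differential, and its dimension in degree $q$ is $\binom{\ell}{q-t_0}$.
\item[(c)] If $\nu'\ne\nu$ is conjugate to $\nu$ under $\Aut(\CC)$, then $C^\bullet(A_\nu\otimes V_{\nu'})=0$.
\end{itemize}
\end{proposition}

\begin{proof}
By purity, Theorem \ref{thm:vz} applies to every $\theta$-stable Borel subalgebra $\lieb$. So $A_\nu$ is a direct sum of modules $A_\lieb(\lambda)$, one for each component of $Y$.

If $n$ is odd, then $Y$ is connected and $K_\CC=K_\CC^\circ\times\{\pm1\}^{r_1}$. The second factor is central in $G_\CC$. It acts on $\cL_\nu$, and hence on $A_\nu$, by the central character of $V_\nu^\vee$. If $n$ is even, then $\pi_0(K_\infty)$ permutes the components of $Y$ simply transitively. The summands are pairwise non-isomorphic, because the highest weights of their minimal $K^\circ$-types differ in the sign of the non-zero last coordinate at some real place. So $A_\nu=\Ind_{K^\circ}^KA_\lieb(\lambda)$ is irreducible. This proves the assertions about twists. In both cases the $K$-cohomology of $A_\nu\otimes V_\nu$ equals the $K^\circ$-cohomology of $A_\lieb(\lambda)\otimes V_\nu$, which has dimension $\binom{\ell}{q-t_0}$ by Theorem \ref{thm:vz}(b).

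The $A_\lieb(\lambda)$ are precisely the essentially tempered modules among those of Theorem \ref{thm:vz}(a); see \cite[III.5]{bw} and \cite[\S6]{vz}. By \cite[Lemmes 3.14 and 4.9]{clozel}, $\pi_\infty$ is essentially tempered and has non-zero $K^\circ$-cohomology with coefficients in $V_\nu$. Hence it contains some $A_\lieb(\lambda)$. By Frobenius reciprocity it is a twist of $A_\nu$. This proves (a).

Now let $\nu'$ be any conjugate of $\nu$. It arises from $\nu$ by a permutation of $\Sigma$, so $\lies$ kills $A_\nu\otimes V_{\nu'}$. Let ${}^0\lieg$ be the kernel of $\sum_\tau\tr x_\tau$, a complement to $\lies_\CC$. By purity $A_\nu$ is unitarizable on ${}^0\lieg$. The Casimir element of ${}^0\lieg$ for the form $\sum_\tau\tr(x_\tau y_\tau)$ is invariant under permutations of $\Sigma$. It therefore acts by the same scalar on $V_{\nu'}$, $V_\nu$, $V_\nu^\vee$ and $A_\nu$. In this situation Kuga's lemma \cite[II.3.1]{bw} says that the differential of $C^\bullet(A_\nu\otimes V_{\nu'})$ vanishes. This completes (b). If $\nu'\neq\nu$, then $A_\nu$ and $V_{\nu'}^\vee$ have different infinitesimal characters, so the cohomology vanishes by Wigner's lemma \cite[I.4.1]{bw}. Hence so does the complex.
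\end{proof}

Given an adapted frame, $X$, $Y$ and $\cL_\mu$ are defined over $E$ with respect to $G^B$. Local cohomology over $E$ then gives a standard module $A$ over $E$, and flat base change gives
\begin{equation}\label{eq:AE}
A_\sigma=A_{{}^\sigma\mu}\qquad\text{for every }\sigma.
\end{equation}

\subsection{Spaces of automorphic cusp forms}\label{sec:cusp}

Nothing in this subsection depends on a frame. Fix a character $\varepsilon$ of $\pi_0(K_\infty)=\pi_0(G(\RR))$ and any compact open subgroup $K_f\subseteq G(\bfA_f)$. The $G(\QQ)$-module $V\otimes\varepsilon$ defines a local system $\widetilde V$ on the orbifold
\[
X_G(K_f)=G(\QQ)\backslash G(\bfA)/S(\RR)^0K_\infty K_f .
\]
In the language of \cite{jan24}, this is the sheaf of the locally algebraic representation $(V,\varepsilon)$. We say that a cuspidal representation $\pi$ has \emph{weight} $(\nu,\varepsilon)$ if $\pi_\infty\cong A_\nu\otimes\varepsilon$. Put
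\[
\cA(\nu)=\bigoplus_{\pi\text{ of weight }(\nu,\varepsilon)}\pi^{K_f},\qquad
\cA_\sigma=\cA({}^\sigma\mu),\qquad \cA=\bigoplus_\sigma\cA_\sigma .
\]
As in \cite{jan24}, we let $K_\infty$ act on these spaces by right translation twisted by $\varepsilon$. Then $\cA(\nu)$ is a finite multiple of $A_\nu$. For $n$ even, $\cA$ is the space of all cusp forms of level $K_f$ belonging to the infinitesimal characters of the $V_\sigma^\vee$. For $n$ odd, that space is the direct sum of the spaces $\cA$ over all $\varepsilon$. The Hecke algebra $\cH_E(K_f)$ with coefficients in $E$ acts on $\cA$, with $E$ acting on $\cA_\sigma$ through $\sigma$.

We use the following known results.
\begin{itemize}
\item[(A1)] Cuspidal representations occur with multiplicity one, and are determined by their finite parts \cite{shalika,js}. So the non-zero $\pi^{K_f}$ are the isotypic components of $\cA$ under the double coset operators.
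\item[(A2)] The natural map from $H^q(\lieg,\lies,K;\cA_\sigma\otimes V_\sigma)$ to $H^q(X_G(K_f);\widetilde V_\sigma)$ is injective and Hecke equivariant \cite{borel}. By Proposition \ref{prop:arch}(a), its image is the cuspidal cohomology.
\item[(A3)] There is a Hecke stable decomposition $H^q(X_G(K_f);\widetilde V)=H^q_{\rm cusp}\oplus H^q_{\rm Eis}$ over $E$ whose base change along each $\sigma$ is the decomposition into cuspidal and Eisenstein cohomology. If $\pi$ has weight $(\nu,\varepsilon)$ and $\rho\in\Aut(\CC)$, then ${}^\rho\pi_f$ is the finite part of a cuspidal representation ${}^\rho\pi$ of weight $({}^\rho\nu,\varepsilon)$. See \cite[Th\'eor\`emes 3.13 and 3.19]{clozel} and \cite[Theorem 20]{franke}.
\end{itemize}
Put $H^q_\CC=\CC\otimes_kH^q_{\rm cusp}$. By (A2) and Proposition \ref{prop:arch}(b),(c), the complex $C^\bullet(\cA\otimes W_\CC)$ has zero differential, and
\begin{equation}\label{eq:harmonic}
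C^q(\cA\otimes W_\CC)=\bigoplus_\sigma C^q(\cA_\sigma\otimes V_\sigma)\;\xrightarrow{\ \sim\ }\;H^q_\CC .
\end{equation}
We write $\omega_h$ for the unique cochain representing $h\in H^q_\CC$. It is the harmonic cuspidal form in the class $h$.

For $\pi$ occurring in $\cA_\sigma$, let $k(\pi)$ be the fixed field of the stabilizer of the class of $\pi_f$ in $\Gamma_k$. By (A1) and (A3) it is a number field containing $\sigma(E)$.

\section{Canonical integral structures and canonical periods}\label{sec:main}

\subsection{The canonical integral structure of finite level}

Let $B$ be a $k$-frame adapted to $\mu$, and let $t$ be either the bottom degree $t_0$ or the top degree $t_0+\ell$. Fix a $K_f$-stable $\OO_E$-lattice $\Lambda\subseteq V$ and a $\cG$-stable $\OO_E$-lattice $\Lambda^B\subseteq V^B$.

For $K_f\subseteq\GL_n(\widehat\OO_F)$ there is a preferred choice. The vector $v$ generates a Weyl lattice in $V_\mu$ for the group $\GL_n^\Sigma/\ZZ$. Take its span over the ring of all algebraic integers, and intersect with $V$ and with $V^B$. We call the results the \emph{Weyl lattices}. They coincide if $B=k\otimes F$.

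Let $M^q\subseteq H^q_{\rm cusp}$ be the image of the orbifold cohomology $H^q(X_G(K_f);\widetilde\Lambda)$ under the projection in (A3). This is the \emph{Betti lattice}; it is finitely generated by \cite{bs}. We abbreviate $M=M^t$. Let $\cH(M)\subseteq\cH_E(K_f)$ be the algebra of all elements preserving $M$. It contains every Hecke operator that acts on cohomology with coefficients in $\Lambda$, and it spans $\cH_E(K_f)$.

\begin{definition}[Canonical integral structure]\label{def:main}
Put
\[
\cA_\OO=\sum\cU\cdot\langle\omega_h(\xi),\varphi\rangle\;\subseteq\;\cA,
\]
where $h$ runs through $M$, $\xi$ through $\lieg_\OO^t$, and $\varphi$ through $\Hom_{\OO_k}(\Lambda^B,\OO_k)$, extended linearly to $W_\CC$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $F$ be any number field, $\mu$ a strongly pure weight, $B$ a $k$-frame adapted to $\mu$, and $K_f$ any level. Then $\cA_\OO$ has the following properties.
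\begin{itemize}
\item[(a)] It is a lattice in a $(\lieg,K)$-module over $k$, and in particular a projective $\OO_k$-module. It is stable under $\cU$, $\cK$ and $\cH(M)$.
\item[(b)] The map $\CC\otimes_{\OO_k}\cA_\OO\to\cA$ is an isomorphism.
\item[(c)] Let $\pi$ occur in $\cA_\sigma$, and put $R=\OO_{k(\pi)}$. Then
\[
\pi_R=\pi^{K_f}\cap R\cA_\OO
\]
is a projective $R$-structure on $\pi^{K_f}$. Let $\Lambda^B_R$ and $M_R$ be the base changes along $\sigma\colon\OO_E\to R$, and let $M_R[\pi_f]$ be the intersection of $M_R$ with the $\pi_f$-isotypic subspace. Then \eqref{eq:harmonic} induces an isomorphism
\[
H^t(\lieg,\lies,\cK;\pi_R\otimes_R\Lambda^B_R)\;\cong\;M_R[\pi_f].
\]
\item[(d)] For $\rho\in\Gamma_k$, the automorphism $\rho\otimes1$ of $\cA$ carries $\pi_R$ onto $({}^\rho\pi)_{\rho(R)}$.
\item[(e)] In every degree $q$, the module $H^q(\lieg,\lies,\cK;\cA_\OO\otimes_{\OO_k}\Lambda^B)$ is finitely generated and projective, and \eqref{eq:harmonic} embeds it as an $\OO_k$-structure on $H^q_\CC$. In degree $t$ this gives an isomorphism
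\[
H^t(\lieg,\lies,\cK;\cA_\OO\otimes_{\OO_k}\Lambda^B)\;\cong\;M .
\]
\item[(f)] It is the smallest $\cU$-submodule $L\subseteq\cA$ such that every class in $M$ is represented by a cochain mapping $\lieg_\OO^t$ into $L\otimes_{\OO_k}\Lambda^B$.
\end{itemize}
\end{theorem}

\begin{remark}
Statements (a)--(e) correspond to those of \cite[Theorem 5.1.26]{jan24}. Letting the constant group $\pi_0(K_\infty)$ act through $\varepsilon$ makes $\cA_\OO$ a locally algebraic module in the sense of that paper. The normalization of the coefficient lattice in \cite[Lemma 5.1.1]{jan24} is not needed. By (e), the kernel and the torsion allowed for in \cite[Remarks 5.1.16 and 5.1.18]{jan24} do not occur.
\end{remark}

\begin{proof}
Write $H=H^t_{\rm cusp}$ and $H_\CC=\bigoplus_\sigma H_\sigma$. Let $A$ be the module in \eqref{eq:AE}. By Proposition \ref{prop:arch}(b), the space $C^t(A\otimes_EV^B)$ is a line over $E$. Choose a generator $\omega$.

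Since $\cA_\sigma$ is a multiple of the irreducible module $A_\sigma$, the map
\[
\Hom_{\lieg,K}(A_\sigma,\cA_\sigma)\to C^t(\cA_\sigma\otimes V_\sigma),\qquad j\mapsto(j\otimes1)\circ\omega_\sigma,
\]
is bijective. For $h\in H_\sigma$ let $j_h$ be the preimage of $\omega_h$. The maps $a\otimes h\mapsto j_h(a)$ add up to an isomorphism
\[
\Phi\colon A\otimes_EH_\CC=\CC\otimes_k(A\otimes_EH)=\bigoplus_\sigma A_\sigma\otimes_\CC H_\sigma\;\xrightarrow{\ \sim\ }\;\cA,
\]
which is equivariant for $(\lieg_\CC,K_\CC)$ and $\cH_E(K_f)$.

For $\psi\in\Hom_E(V^B,E)$, the linear extension of $\Tr_{E/k}\circ\psi$ to $W_\CC$ restricts to $\psi_\sigma$ on $V_\sigma$. Hence
\begin{equation}\label{eq:coefficient}
\langle\omega_h(\xi),\Tr_{E/k}\circ\psi\rangle=\Phi\bigl(\langle\omega(\xi),\psi\rangle\otimes h\bigr)\qquad(h\in H_\CC,\ \xi\in\lieg^t).
\end{equation}
Let $\dd$ be the different of $E/k$. Composition with the trace identifies $\Hom_{\OO_E}(\Lambda^B,\dd^{-1})$ with $\Hom_{\OO_k}(\Lambda^B,\OO_k)$. So Definition \ref{def:main} reads
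\begin{equation}\label{eq:factor}
\cA_\OO=\Phi\bigl(\dd^{-1}A(\omega)\otimes_{\OO_E}M\bigr).
\end{equation}
By Proposition \ref{prop:cochain}(a) and Lemma \ref{lem:lattice}, the module in parentheses is a lattice in $A\otimes_EH$, stable under $\cU$, $\cK$ and $\cH(M)$. This proves (a) and (b).

We turn to (e). The complex $C^\bullet(\cA_\OO\otimes\Lambda^B)$ is a subcomplex of $C^\bullet(\cA\otimes W_\CC)$, so its differential vanishes. By Lemma \ref{lem:lattice}, its term of degree $q$ is a lattice in $C^q(k\cA_\OO\otimes_kV^B)$. The latter is a $k$-structure on the finite-dimensional space $C^q(\cA\otimes W_\CC)$, since invariants commute with field extension. This gives the first assertion. As $\Lambda^B$ is projective over $\OO_k$, a cochain $\omega_h$ with $h\in H_\CC$ is integral if and only if $\langle\omega_h(\xi),\varphi\rangle\in\cA_\OO$ for all integral $\xi$ and $\varphi$. By \eqref{eq:coefficient}, \eqref{eq:factor} and Proposition \ref{prop:cochain}(b), applied to the $E$-vector space $H_\CC$ with $\mathfrak a=\dd^{-1}$, this means that $h\in M$. So (e) holds. Statement (f) follows from the definition, because $\omega_h$ is the only cochain representing $h$.

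For (c) we first show that, for every projective $\OO_E$-module $P$,
\begin{equation}\label{eq:different}
(R\otimes_{\OO_k}\dd^{-1}P)\cap(\CC\otimes_{\sigma,\OO_E}P)=R\otimes_{\sigma,\OO_E}P
\end{equation}
inside $\CC\otimes_{\OO_k}P$, of which $\CC\otimes_{\sigma,\OO_E}P$ is a direct summand. Both sides commute with direct sums, so we may take $P=\OO_E$. The trace form identifies $\CC\otimes_kE$ with $\Hom_k(E,\CC)$, and $R\otimes\dd^{-1}$ with $\Hom_{\OO_k}(\OO_E,R)$. An element $z\in\CC$ of the summand indexed by $\sigma$ becomes the map $z\sigma$. This sends $\OO_E$ into $R$ exactly when $z\in R$, which proves \eqref{eq:different}.

Put $A(\omega)_R=R\otimes_{\sigma}A(\omega)$. Then \eqref{eq:factor} and \eqref{eq:different} give
\[
\cA_\sigma\cap R\cA_\OO=\Phi(A(\omega)_R\otimes_RM_R).
\]
By (A1) we have $\pi^{K_f}=\Phi(A_\sigma\otimes H_\sigma[\pi_f])$. Tensoring with the flat module $A(\omega)_R$ preserves intersections, so
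\[
\pi_R=\Phi\bigl(A(\omega)_R\otimes_RM_R[\pi_f]\bigr).
\]
The subspace $H_\sigma[\pi_f]$ is stable under $\Gamma_{k(\pi)}$, hence defined over $k(\pi)$. Thus $M_R[\pi_f]$ is a finitely generated $R$-structure on it, and $\pi_R$ is a projective $R$-structure on $\pi^{K_f}$. Now $A(\omega)_R$ is the lattice generated by the base change of $\omega$ to $k(\pi)$. Proposition \ref{prop:cochain}(b) over $k(\pi)$, with $\mathfrak a=R$, shows that for $h\in H_\sigma[\pi_f]$ the cochain $\omega_h$ lies in $C^t(\pi_R\otimes\Lambda^B_R)$ if and only if $h\in M_R[\pi_f]$. This proves (c).

Finally, the double coset operators preserve $k\cA_\OO$ and hence commute with $\rho\otimes1$. By (A1), $\rho\otimes1$ maps $\pi^{K_f}$ onto $({}^\rho\pi)^{K_f}$. It maps $R\cA_\OO$ onto $\rho(R)\cA_\OO$, and (d) follows.
\end{proof}

\begin{corollary}[Structures over $\ZZ$]\label{cor:Z}
Let $F$ be totally real or CM, and take $k=\QQ$. At every finite level, $\cA$ has a canonical $\ZZ$-structure that is free, is stable under $\Dist(\Res_{\OO_F/\ZZ}\GL_n)$, $\cK$ and $\cH(M)$, and satisfies Theorem \ref{thm:main}(c)--(f).
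\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} to the frame $B=F$ of Example \ref{ex:frames}.
\end{proof}

\begin{remark}[Comparison with the $1/N$-integral structure]
In this situation put $N=2d_F$, and take $\cU=U(\lieg_\OO)$. Let $L$ be a projective $\ZZ[1/N]$-structure on $\cA$, stable under $\lieg_\OO$ and $\cK$, whose cohomology maps onto $M[1/N]$. The structure of \cite{jan24} is of this kind. By (f) we have $\cA_\OO[1/N]\subseteq L$, so both span the same $\QQ$-structure. The lattice
\[
L\cap\bigcap_{p\mid N}\ZZ_{(p)}\cA_\OO
\]
agrees with $L$ away from $N$ and with $\cA_\OO$ at the primes dividing $N$. Thus the structure of \cite{jan24} itself extends to $\ZZ$.
\end{remark}

\subsection{The canonical integral structure of infinite level}

Keep $\Lambda$ and $\Lambda^B$ fixed and let $K_f$ shrink.

\begin{corollary}
The modules $\cA_\OO$ increase as $K_f$ decreases. Their union is an $\OO_k$-structure on $\bigcup_{K_f}\cA$. It is stable under $\cU$, under $\cK$, and under all Hecke operators preserving $M_\infty=\bigcup_{K_f}M$. Statements (c)--(f) of Theorem \ref{thm:main} hold for it, with $M_\infty$ in place of $M$, apart from the assertions of projectivity and finite generation.
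\end{corollary}

\begin{proof}
Pullback preserves integral classes and harmonic forms, and commutes with the projection in (A3). This gives the inclusions. The maps $\Phi$ attached to a fixed $\omega$ are compatible with change of level, so the union is $\Phi(\dd^{-1}A(\omega)\otimes M_\infty)$. Tensor products and the functors $C^q$ commute with filtered unions, and the assertions follow.
\end{proof}

\begin{remark}\label{rmk:infinite}
The union is projective if $M_\infty$ is. We do not know whether this holds in general for $t=t_0$; compare \cite[Remark 5.2.4]{jan24}.
\end{remark}

\subsection{Definition of canonical periods}

Let $\pi$ be a regular algebraic cuspidal representation of $\GL_n(\bfA_F)$, of weight $(\mu,\varepsilon)$. Take $k=\QQ(\mu)$ with the split frame and the Weyl lattices. Then $k(\pi)=\QQ(\pi)$. Since no condition on the level is imposed, we may take for $K_f$ the mirahoric congruence subgroup of the conductor of $\pi$, so that $\dim\pi_f^{K_f}=1$ \cite{jpss}. Put $R=\OO_{\QQ(\pi)}$.

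\begin{theorem}[Canonical periods]\label{thm:periods}
For every number field $F$, the module $\pi_R$ is a projective $R$-structure on $\pi^{K_f}$, stable under $\cU$ and $\cK$. Let $t_0\le q\le t_0+\ell$, put $r=\binom{\ell}{q-t_0}$, and let $v$ be any finite place of $\QQ(\pi)$, with valuation ring $R_{(v)}$. Then the localizations at $v$ of
\[
H^q(\lieg,\lies,\cK;\pi_R\otimes_R\Lambda^B_R)\qquad\text{and}\qquad M^q_R[\pi_f]
\]
are free of rank $r$, and the change of basis between them defines an element
\[
\Omega_q(\pi,\varepsilon,v)\in\GL_r(R_{(v)})\backslash\GL_r(\CC)/\GL_r(R_{(v)}).
\]
It is the trivial double coset for $q=t$.
\end{theorem}

\begin{proof}
The first and last assertions follow from Theorem \ref{thm:main}(a),(c). The arguments given there for (e) and (c) show that both displayed modules are finitely generated $R$-structures on the $\pi_f$-isotypic part of $H^q_\CC$. That space has dimension $r$ by Proposition \ref{prop:arch}(b), and $R_{(v)}$ is a principal ideal domain.
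\end{proof}

For $F$ totally real or CM one may equally use $k=\QQ$ and $B=F$. This gives periods of the kind defined in \cite[Theorem 5.2.2]{jan24}, now also at the places dividing $2d_F$.

\section{Rings of definition}\label{sec:fields}

We keep $F$, $\mu$, $k$ and the space $\cA$ of Section \ref{sec:cusp}, but no longer assume that an adapted frame exists.

\subsection{Recovering the archimedean places}

For $T\subseteq\Sigma$ let $\liesl_n^T$ be the corresponding sum of simple ideals of $\lieg_\CC$. The idea of attaching to a module the elements that act locally finitely goes back to Fernando and Kac; see \cite{fernando}.

\begin{lemma}\label{lem:finite}
Let $n\ge2$ and $\cA\ne0$. Then $\liesl_n^T$ contains a non-zero element acting locally finitely on $\cA$ if and only if $T\cap\overline T\ne\emptyset$.
\end{lemma}

\begin{proof}
If $T\cap\overline T\neq\emptyset$, then $\liek_\CC\cap\liesl_n^T\ne0$, and $\liek_\CC$ acts locally finitely.

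Suppose that $T\cap\overline T=\emptyset$, and that $0\ne x\in\liesl_n^T$ acts locally finitely on some $A_\nu$. The group $K_\CC$ projects onto $\GL_n^T$. So the $K_\CC$-conjugates of $x$ span an ideal $\liesl_n^{T'}$ with $\emptyset\ne T'\subseteq T$, and each of them acts locally finitely. By the Poincar\'e--Birkhoff--Witt theorem, a finite-dimensional Lie algebra spanned by locally finite elements acts locally finitely. This applies to $\liesl_n^{T'}$. For $\tau\in T'$ it then applies to $\liesl_n^{\{\tau,\bar\tau\}}$, which is spanned by $\liesl_n^{\{\tau\}}$ and elements of $\liek_\CC$. Hence the tensor factor of $A_\nu$ at this complex place is finite-dimensional. That is impossible for an essentially tempered representation of $\GL_n(\CC)$ with $n\ge2$.
\end{proof}

\subsection{Classification of the base fields}

Write $\tau\sim\tau'$ if $\mu_{\gamma\tau}=\mu_{\gamma\tau'}$ for all $\gamma\in\Gamma_k$. This is an equivalence relation on $\Sigma$, and $\Gamma_k$ permutes its classes.

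\begin{definition}[Balanced weights]
The weight $\mu$ is \emph{$k$-balanced} if for every class $C$ and every $\rho\in\Gamma_k$, the classes $C$ and $\rho C$ contain the same number of real embeddings.
\end{definition}

\begin{theorem}\label{thm:fields}
Assume $\cA\ne0$. The following are equivalent.
\begin{itemize}
\item[(i)] The weight $\mu$ is $k$-balanced.
\item[(ii)] There is a $k$-frame adapted to $\mu$, so that Theorem \ref{thm:main} gives an $\OO_k$-structure on $\cA$.
\item[(iii)] The space $\cA$ has a $k$-structure that is stable under the double coset operators and under some $k$-form of the Lie algebra $\lieg_\CC$.
\end{itemize}
If $k\subseteq\RR$, the frame in (ii) can be chosen inside $\RR\otimes F$.

For $n\ge2$, statement (iii) holds for the particular form $k\otimes\liegl_n(F)$ if and only if $k\otimes F$ is a frame. For $k=\QQ$ this means that $F$ is totally real or CM.
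\end{theorem}

\begin{proof}
Assume (i). By \eqref{eq:pure}, $\tau\sim\tau'$ implies $\bar\tau\sim\bar\tau'$. Also $\overline{\rho\tau}\sim\rho\bar\tau$, because \eqref{eq:pure} determines both $\mu_{\gamma\overline{\rho\tau}}$ and $\mu_{\gamma\rho\bar\tau}$ from $\mu_{\gamma\rho\tau}$ by the same rule. So $C\mapsto\overline C$ is an involution of the set of classes that commutes with $\Gamma_k$.

Number the elements of each class as follows. If $\overline C\ne C$, give $\tau$ and $\bar\tau$ the same number. If $\overline C=C$, list the real embeddings first, and then the others in consecutive conjugate pairs. For $\tau\in C$ let $\rho\cdot\tau$ be the element of $\rho C$ with the same number as $\tau$. This is an action of $\Gamma_k$ through a finite Galois group. By (i) it commutes with $\tau\mapsto\bar\tau$.

Let $\iota$ be the involution of $\Sigma$ that is conjugation on the classes with $\overline C=C$ and the identity on the other classes. It commutes with the action just defined. Put $\rho*\tau=\rho\cdot\tau$ if $\rho$ fixes $\sqrt{-1}$, and $\rho*\tau=\iota(\rho\cdot\tau)$ otherwise. This is again an action commuting with conjugation, so it defines a frame $B$. The frame is adapted because $\rho*\tau\sim\rho\tau$. If $k\subseteq\RR$, then complex conjugation acts under $*$ by $\tau\mapsto\bar\tau$. Hence $x_{\bar\tau}=\overline{x_\tau}$ for $x\in B$, which says that $B\subseteq\RR\otimes F$. This proves (ii).

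Statement (ii) implies (iii) by Theorem \ref{thm:main}.

Assume (iii). If $n=1$, then \eqref{eq:pure} shows that every real embedding lies in the set of $\tau$ with $\mu_{\gamma\tau}=w/2$ for all $\gamma\in\Gamma_k$. This set is empty or a single $\Gamma_k$-stable class, so (i) holds.

Let $n\ge2$. The given $k$-structures define compatible semilinear actions of each $\rho\in\Gamma_k$ on $\lieg_\CC$ and on $\cA$. The action on $\lieg_\CC$ permutes the simple ideals, say by $\tau\mapsto\rho\diamond\tau$. It preserves the set of elements that act locally finitely on $\cA$. By Lemma \ref{lem:finite} it therefore permutes the minimal subsets $T$ with $T\cap\overline T\ne\emptyset$, which are the sets $\{\tau,\bar\tau\}$. So $\diamond$ commutes with conjugation and preserves the set of real embeddings.

The action of $\rho$ on $\cA$ commutes with the double coset operators. By (A1) and (A3) it maps $\cA(\nu)$ onto $\cA({}^\rho\nu)$ for each $\nu\in\Gamma_k\mu$. In particular all these spaces are non-zero. Let $\tau$ be real. The map $\liesl_n^{\{\tau\}}\to\liesl_n^{\{\rho\diamond\tau\}}$ is the entrywise action of $\rho$ followed by a linear automorphism of $\liesl_n$. By \eqref{eq:pure}, the representation of $\liesl_n$ of highest weight $\nu_\tau$ is self-dual, so its isomorphism class is preserved by both operations. Comparing infinitesimal characters on $\cA(\nu)$ and $\cA({}^\rho\nu)$, we find that $\nu_\tau$ and $({}^\rho\nu)_{\rho\diamond\tau}$ agree on $\liesl_n$. Both have coordinate sum $nw/2$, so they are equal.

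Taking for $\nu$ the conjugate of $\mu$ by $(\gamma\rho)^{-1}$, we obtain
\[
\mu_{\gamma\rho\tau}=\mu_{\gamma(\rho\diamond\tau)}\qquad(\gamma\in\Gamma_k),
\]
that is, $\rho\diamond\tau\sim\rho\tau$. Thus $\tau\mapsto\rho\diamond\tau$ injects the real embeddings of a class $C$ into those of $\rho C$. The same holds for $\rho^{-1}$, and (i) follows.

For the form $k\otimes\liegl_n(F)$ we have $\rho\diamond\tau=\rho\tau$. We saw that this action commutes with conjugation, so $k\otimes F$ is a frame. The converse follows from Example \ref{ex:frames} and Theorem \ref{thm:main}.
\end{proof}

\begin{corollary}
Let $F_0$ be the maximal totally real subfield of $F$. Suppose that all embeddings of $F_0$ have the same number of real extensions to $F$. Then every strongly pure weight has an adapted $\QQ$-frame, and Theorem \ref{thm:main} yields a free $\ZZ$-structure. This applies to all totally imaginary fields and all fields of prime degree.
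\end{corollary}

\begin{proof}
We check that $\mu$ is $\QQ$-balanced, which is clear if $F$ has no real place. The classes form a block system for the transitive action of $\Aut(\CC)$ on $\Sigma$. So they are the fibers of restriction to a subfield $F'\subseteq F$. If $F$ has a real place, then one class satisfies $\overline C=C$, and hence all classes do. Thus $F'\subseteq F_0$. Every class is then a union of $[F_0:F']$ fibers over $F_0$, and the hypothesis gives the claim.
\end{proof}

Outside the totally real and CM cases, this $\ZZ$-structure involves the choice of a frame. The structure over $\OO_{\QQ(\mu)}$ given by the split frame involves no such choice.

\begin{example}[A space of cusp forms with no $\QQ$-structure]
Let $n=2$, $F=\QQ(\sqrt[4]2)$ and $F_0=\QQ(\sqrt2)$. Hilbert cusp forms of weight $(2,4)$ over $F_0$ exist at sufficiently deep level; let $\pi_0$ be a corresponding cuspidal representation. Its base change $\pi$ to $F$ is cuspidal. Indeed, $\pi_0$ would otherwise be automorphically induced from $F$ \cite{langlands}, and could not be a discrete series at the real place that splits in $F$. The weight of $\pi$ is $(0,0)$ above one embedding of $F_0$ and $(1,-1)$ above the other. There are two classes, and they contain two and zero real embeddings. So for $k=\QQ$, at any level where $\pi$ occurs, $\cA$ has no Hecke stable $\QQ$-structure for any $\QQ$-form of $\lieg_\CC$.
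\end{example}

\section{General reductive groups}\label{sec:general}

\subsection{Integral structures on isotypic spaces of cusp forms}

Let $G$ be a connected reductive group over $\QQ$, with maximal split central torus $S$. Let $\cG$ be any model of $G$ over $\ZZ$, and let $K_f\subseteq\cG(\widehat\ZZ)$ be compact open. Choose a Cartan involution defined over a real number field. Let $V$ be an absolutely irreducible representation over a number field, with a $\cG$-stable lattice $\Lambda$. The number fields $k$ below contain both of these fields, and all data are extended to $\OO_k$.

Let $\pi$ be a cuspidal representation such that $\lies$ kills $\pi_\infty\otimes V_\CC$ and
\[
H^\bullet(\lieg,\lies,K^\circ;\pi_\infty\otimes V_\CC)\ne0 .
\]
Let $t$ be the lowest degree in which this is non-zero. The group $\pi_0(K_\infty)$ is an elementary abelian $2$-group. So there is a character $\varepsilon$ for which $A_\CC=\pi_\infty\otimes\varepsilon$ has non-zero $K$-cohomology in degree $t$. Let $\cA$ be the $\pi_\infty$-isotypic part of the space of cusp forms of level $K_f$, with the action of $K_\infty$ twisted by $\varepsilon$. Let $\widetilde V$ be the sheaf attached to $(V,\varepsilon)$. By \cite{borel}, the cohomology of $\cA\otimes V_\CC$ in degree $t$ embeds as a subspace
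\[
H[\pi_\infty]\subseteq H^t(X_G(K_f);\widetilde V_\CC).
\]

\begin{theorem}\label{thm:general}
\leavevmode
\begin{itemize}
\item[(a)] For some number field $k$, the module $\pi^{K_f}$ has a projective $\OO_k$-structure stable under $\cU$, under $\cK$, and under an $\OO_k$-algebra spanning the Hecke algebra.
\item[(b)] The following are equivalent.
\begin{itemize}
\item[(i)] The subspace $H[\pi_\infty]$ is defined over $\overline\QQ$.
\item[(ii)] For some $k$, the space $\cA$ has a $(\lieg,K)$-stable $k$-structure whose cohomology in degree $t$ consists of $k$-rational classes.
\item[(iii)] For some $k$, the space $\cA$ has a projective $\OO_k$-structure, stable under $\cU$ and $\cK$, whose cohomology in degree $t$ with coefficients in $\Lambda$ is exactly the module of integral classes in $H[\pi_\infty]$.
\end{itemize}
\item[(c)] These conditions hold if the highest weight of $V$ is regular and $K_\CC$ has only one closed orbit on the flag variety.
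\end{itemize}
\end{theorem}

\begin{remark}
Part (a) extends \cite[Theorem 4.2.1]{jan24} from classical groups with $2$ inverted to all groups and all primes, without a claim about the minimal field $k$. The orbit condition in (c) holds for inner forms of $\GL_n$, and for restrictions of scalars from totally imaginary fields.
\end{remark}

\begin{proof}
By Theorem \ref{thm:vz}(a), $A_\CC$ is standard. It is a direct summand of the semisimple module $J=\Ind_{K^\circ}^KA_\lieq(\lambda)$, where $\lieq$ satisfies $c=t$. By Theorem \ref{thm:vz}(c), $J$ is defined over a number field. Its endomorphism algebra is finite-dimensional and semisimple, and its formation commutes with field extension. Over a number field $k$ that splits this algebra we therefore obtain a model $A$ of $A_\CC$. Enlarge $k$ so that $\varepsilon$ is a character of $K$ over $k$. Then $A\otimes\varepsilon$ is a model of $\pi_\infty$, and it contains a stable lattice by Theorem \ref{thm:standard}.

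If $\pi_f^{K_f}\ne0$, it is a simple constituent of a finite-dimensional Hecke module defined over a number field, namely cohomology. So it has a model over $k$ after a further enlargement. Any lattice in this model is stable under an algebra spanning the Hecke algebra. The tensor product of the two lattices proves (a).

By Shapiro's lemma and Theorem \ref{thm:vz}(b), $H^t(\lieg,\lies,K;J\otimes V_\CC)$ is one-dimensional. Hence $A_\CC$ is the only summand of $J$ with cohomology in degree $t$. By Kuga's lemma, $C^t(A\otimes V)$ is a line, say with generator $\omega$. As in the proof of Theorem \ref{thm:main} we obtain an isomorphism
\[
\Phi\colon A_\CC\otimes H[\pi_\infty]\to\cA
\]
that sends $\omega\otimes h$ to the unique cochain representing $h$.

In (b), the implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i), and enlarge $k$ so that $H[\pi_\infty]$ is defined over it. The integral classes then form a finitely generated $\OO_k$-structure $M$ on $H[\pi_\infty]$. By Proposition \ref{prop:cochain} with $E=k$ and $\mathfrak a=\OO_k$, the module $\Phi(A(\omega)\otimes M)$ satisfies (iii).

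For (c), regularity implies that $(V^\vee)^\lieu$ is a line only when $\lieq$ is a Borel subalgebra. By the orbit condition all $\theta$-stable Borel subalgebras are conjugate under $K_\CC$. So for every cuspidal $\pi'$ contributing to $H^t(X_G(K_f);\widetilde V_\CC)$, the module $\pi'_\infty\otimes\varepsilon$ is a summand of the same $J$, and is therefore isomorphic to $A_\CC$. Thus $H[\pi_\infty]$ is the whole cuspidal cohomology in degree $t$. For regular highest weight, cuspidal cohomology equals the image of the cohomology with compact supports \cite[\S2]{schwermer}, and this image is defined over $k$.
\end{proof}

\begin{example}[Failure for $\SL_2$]
Take $G=\SL_2$, trivial coefficients and level $\Gamma_0(11)$, and let $\pi_\infty$ be the holomorphic discrete series of weight $2$. Then $H[\pi_\infty]$ is spanned by the holomorphic differential on the elliptic curve $X_0(11)$. If this line were defined over $\overline\QQ$, the period ratio $z$ of the curve would be algebraic. Its $j$-invariant is $-2^{12}31^3/11^5$. By Schneider's theorem \cite{schneider}, $z$ and $j(z)$ are both algebraic only if $z$ is imaginary quadratic, and then $j(z)$ is an algebraic integer. So the conditions in Theorem \ref{thm:general}(b) fail. Adding the antiholomorphic forms does not help, since a $\lieg$-stable $\overline\QQ$-structure is the sum of its weight spaces under $\liek$. Thus in the extension to general groups suggested in \cite[Remark 5.1.13]{jan24}, rationality of the cuspidal cohomology alone does not ensure compatibility with the Betti structure.
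\end{example}

\end{document}
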